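# Singular limit for a regularized barotropic Euler system with shocks of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian regularizations of convex scalar conservation laws are known to converge to the entropy solution. They were introduced as models for the corresponding problem for systems. We treat that problem for the barotropic Euler equations with an arbitrary convex pressure law, and for one member of the family of regularizations of Guelmame, Clamond and Junca. We prove that dissipative solutions which stay bounded and away from vacuum converge strongly, along subsequences, to entropy solutions as the length $\ell$ tends to zero. The uniform bound is assumed, but its size is arbitrary, and no control of the total variation is needed. The main step is to show that the nonlocal pressure is $O(\ell^{1/2})$ in $L^2$, uniformly in time. For the isothermal gas and fixed $\ell$, we also obtain global existence and relaxation to the mean for all smooth periodic data.

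**AMS Classification:** 35L65; 35L67; 35Q35; 35B25.

**Key words:** Barotropic Euler equations; Hamiltonian regularization; Singular limit; Compensated compactness.

## 1. Introduction

### 1.1. Motivation

In the mass coordinate $x\in\mathbb T=\mathbb R/\mathbb Z$, the specific volume $v>0$ and the velocity $u$ of a barotropic gas satisfy
$$
\partial_t v-\partial_x u=0,\qquad \partial_t u+\partial_x p(v)=0. \tag{E}
$$
We assume throughout that
$$
p\in C^\infty(0,\infty),\qquad p'<0<p'',
$$
and we set $c=\sqrt{-p'}$ and $e(v)=-\int^v p$. This includes all polytropic gases, the isothermal gas $p=1/v$, and the Saint-Venant equations $p=1/(2v^2)$.

Clamond and Dutykh [3] proposed to regularize the shocks of the Saint-Venant equations by modifying the Lagrangian, without adding diffusion or linear dispersion. Guelmame, Clamond and Junca [11] extended this construction to (E). They left open both the global existence of solutions and the limit of vanishing regularization. The scalar models of [8, 13] were designed as a more accessible form of this question. Here we return to the system, with no restriction on the strength of the waves.

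### 1.2. The regularized system

The regularizations of [11] depend on an increasing function $\mathscr A$ of the density $\rho=1/v$. In the mass coordinate, their Lagrangian density is
$$
\tfrac12u^2-e(v)+\tfrac12\ell^2 a(v)\big(u_x^2-c^2v_x^2\big),\qquad a=2\rho^2\mathscr A'(\rho).
$$
We study the member $a=c$. The equations for $U^\ell=(v,u)$ are then
$$
\begin{gathered}
\partial_t v-\partial_xu=0,\qquad \partial_tu+\partial_xp(v)+\ell^2\partial_xP=0,\\
P-\ell^2c\,\partial_x^2P=-\tfrac12c'\big(u_x^2+c^2v_x^2\big).
\end{gathered}\tag{rE}
$$
This system is Galilean invariant and linearly non-dispersive, and its smooth solutions conserve an $H^1$ energy. Since $c'<0$, the nonlocal pressure $P$ is nonnegative.

### 1.3. Related results

For uniformly convex scalar laws, Guelmame [8] proved that dissipative solutions converge to the entropy solution. Guelmame and Houamed [12] obtained the rate $\ell^{1/2}$ in $L^1$. Both proofs rest on an Oleĭnik inequality and a $BV$ bound that are uniform in $\ell$. Convergence is not automatic for regularizations of this kind: it can fail for the Camassa–Holm equation [10].

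For systems, local well-posedness is proved in [11, 16], singular shock profiles are studied in [11, 17], and the formation of singularities is analyzed in [14, 16]. Global dissipative solutions of the related Serre–Green–Naghdi equations with surface tension are constructed in [9], for small energy and fixed parameters. For the information geometric regularization, which is also inviscid, see [2] for the pressureless system and [1] for the limit of shock profiles. We know of no published convergence theorem beyond shock formation for the Cauchy problem in the family of [11].

### 1.4. Outline

Section 2 states the results and describes the method. Section 3 proves the uniform bounds. Section 4 proves the decay of $\ell^2P$ and the main theorem. The construction of dissipative solutions is given in Appendix A.

## 2. Preliminaries and main result

As in [8, 12], weak solutions are obtained from a dissipative approximation. Fix a smooth function $\theta$ such that
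$$
0\le\theta(z)\le2z^2,\qquad \theta(z)=0\ \text{ for } z\le1,\qquad \theta(z)=2z^2\ \text{ for } z\ge2 .
$$
For $n\ge1$, let (rE$_n$) be the system (rE) with the last equation replaced by
$$
P-\ell^2c\,\partial_x^2P=-\tfrac12c'\big(u_x^2+c^2v_x^2\big)-\frac{c'n^2}{4c\,\ell^2}\,\theta\Big(-\frac{2\ell\sqrt c\,u_x}{n}\Big).
$$
The new term is an artificial viscosity of von Neumann–Richtmyer type. It acts only where $u_x\lesssim-n/\ell$.

**Definition 2.1.** A *dissipative solution* of (rE) on $[0,T]$ with smooth datum $U_0^\ell$ is a function $U^\ell:[0,T]\times\mathbb T\to(0,\infty)\times\mathbb R$ which is the uniform limit, along a sequence $n\to\infty$, of smooth solutions of (rE$_n$) with that datum.

An *entropy solution* of (E) is a bounded weak solution, with $v$ bounded away from zero, such that $\partial_t(\frac12u^2+e(v))+\partial_x(up(v))\le0$. The equations and the inequality are tested on $[0,T)\times\mathbb T$ and include the initial datum.

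**Theorem 2.2.** *Let $\ell\in(0,1]$ and let $U_0^\ell$ be smooth, with $v_0^\ell>0$.*

1. *Every dissipative solution belongs to $L^\infty(0,T;H^1)\cap\mathrm{Lip}([0,T];L^2)$, solves (rE) in the sense of distributions, and satisfies*
$$
\partial_t\Big(\tfrac12u^2+e(v)+\tfrac12\ell^2c\,(u_x^2+c^2v_x^2)\Big)+\partial_x\Big(u(p+\ell^2P)-\ell^2c^3u_xv_x\Big)\le0 .
$$
2. *There are $T^*\in(0,\infty]$ and a function $U^\ell$ which is a dissipative solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, then $v+1/v$ is unbounded on $[0,T^*)\times\mathbb T$.*
3. *Suppose that $\int_0^1\sqrt{vc^3}\,dv=\int_1^\infty\sqrt{vc^3}\,dv=\infty$, as is the case for the isothermal gas. Then $T^*=\infty$ and*
$$
\Big\|U^\ell(t)-\int_{\mathbb T}U_0^\ell\,dx\Big\|_{H^1}\le C(p,\ell,U^\ell_0)\,t^{-1/4}.
$$

We turn to the limit $\ell\to0$. Let $U_0\in L^\infty(\mathbb T)$, and consider smooth data such that
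$$
U_0^\ell\to U_0\ \text{ in }L^1,\qquad \ell\|\partial_xU_0^\ell\|_{L^\infty}\le A,\qquad \ell\|\partial_xU_0^\ell\|_{L^2}\to0. \tag{2.1}
$$
These conditions hold when $U_0^\ell$ is the mollification of $U_0$ at scale $\ell$.

**Theorem 2.3 (Main result).** *Let $U^\ell$ be dissipative solutions of (rE) on $[0,T]$, for a sequence $\ell\to0$ in $(0,1]$, with data satisfying (2.1). Assume that they all take values in a compact set $\mathcal K\subset(0,\infty)\times\mathbb R$.*

1. *There is a constant $C=C(p,\mathcal K,A)$, independent of $\ell$ and $T$, such that*
$$
0\le\ell^2P^\ell\le C,\qquad \|\ell^2P^\ell\|_{L^2((0,T)\times\mathbb T)}\le C\ell^{1/2}. \tag{2.2}
$$
2. *The sequence $U^\ell$ is precompact in $L^r((0,T)\times\mathbb T)$ for every $r<\infty$. Every limit $U$ is an entropy solution of (E) with datum $U_0$. Moreover, $\partial_t\eta(U)+\partial_xq(U)$ is a finite measure for every smooth entropy pair $(\eta,q)$.*

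**Remark (scope).** The existence of $\mathcal K$ is a hypothesis, as in DiPerna's theorem on vanishing viscosity for $2\times2$ systems [5]. We do not prove it uniformly in $\ell$. Theorem 2.3 says that a loss of this bound is the only possible obstruction to subsequential convergence, however strong the shocks are. We do not prove uniqueness of the limit or a rate for $U^\ell$ itself. The proof also uses the choice $a=c$. It therefore covers a regularization of the Saint-Venant equations, but not the one in [3], whose nonlocal pressure has no sign.

### Methodology and idea of the proof

In the scalar case, the slope obeys a Riccati equation whose right-hand side is nonpositive. For (rE), the slopes $R,S$ of the two Riemann invariants obey
$$
(\partial_t-c\partial_x)R=\kappa(S^2-R^2)-F,\qquad (\partial_t+c\partial_x)S=\kappa(R^2-S^2)-F,
$$
with $\kappa>0$ and $F\ge0$. Each family drives the other one upward. We thus have no uniform Oleĭnik inequality, and at large amplitude the coupling is not a perturbation.

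The key observation is that *the slope with the larger absolute value is always decreasing*. If it is negative, it moves toward breaking. If it is positive, it was larger in the past. Lemma 3.2 makes this quantitative: on space-time average, every slope of size $1/\ell$ or more is paid for by dissipation of energy. Applied on a shorter length scale, the same lemma bounds $\ell^2P$.

Small slopes are controlled by a cubic functional and an interaction functional, which give (2.2). Finally, every entropy of (E) can be corrected so that its production is at most quartic in the slopes, up to the dissipation. Estimate (2.2) controls exactly this remainder.

Several tools are borrowed. Testing the slope equation against nonlinear functions to obtain the decay of $\ell^2P$ follows [8, 12]. The weights in $R$ and $S$ are those of Lax [15], and the interaction functionals are in the spirit of Glimm [7]. Deforming conserved densities is standard in Dubrovin's theory of Hamiltonian perturbations [6]. Appendix A adapts the truncation and Young measure method of Zhang and Zheng [19]; see also [9].

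### Notations

We write $X\lesssim Y$ for $X\le CY$. In Sections 3 and 4.1, constants depend only on $p$, $\mathcal K$ and $A$, unless stated otherwise. We set
$$
\bar f(x)=\frac12\int_{x-1}^{x+1}f,\qquad z_-=\max(-z,0).
$$
Integrals without a specified domain are taken over one period in space and over $[0,T]$ in time.

## 3. Uniform estimates

### 3.1. Structure of the equations

We use $(t,x)/\ell$ as new variables, so that the period is $L=1/\ell\ge1$. Put $W=\ell^2P$ and
$$
g=c^{-1/2},\qquad \kappa=-\frac{c'}{4c^{3/2}}>0,\qquad \partial_\pm=\partial_t\pm c\,\partial_x,
$$
$$
R=\sqrt c\,(u_x+cv_x),\qquad S=\sqrt c\,(u_x-cv_x),\qquad E=R^2+S^2,\qquad F=gW .
$$
The system (rE$_n$) becomes
$$
v_t=u_x,\qquad u_t+(p+W)_x=0,\qquad \frac Wc-W_{xx}=g(\kappa E+H), \tag{3.1}
$$
where $H=\kappa n^2\theta(-(R+S)/n)$, so that $0\le H\le4\kappa E$.

Until the end of Section 4.2, $U$ is a smooth $L$-periodic solution of (3.1) on $[0,T]$, with values in $\mathcal K$ and $|U_x(0,\cdot)|\le A$. In particular, $c$ and $\kappa$ lie between positive constants.

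The definitions give
$$
\partial_-v=gS,\qquad \partial_+v=gR,\qquad c_x=-2\kappa(R-S). \tag{3.2}
$$
Hence, for every function $\phi$,
$$
\begin{aligned}
\mathcal L_-\phi&:=\partial_-\phi+2\kappa R\phi=\sqrt c\,\big[\partial_t(g\phi)-\partial_x(\sqrt c\,\phi)\big],\\
\mathcal L_+\phi&:=\partial_+\phi+2\kappa S\phi=\sqrt c\,\big[\partial_t(g\phi)+\partial_x(\sqrt c\,\phi)\big].
\end{aligned}\tag{3.3}
$$
The Riemann invariants satisfy $\partial_\mp(u\pm\int c\,dv)=-W_x$, and their $x$-derivatives are $gR$ and $gS$. Differentiating gives $\mathcal L_-R=\mathcal L_+S=\kappa E+H-F$, that is,
$$
\partial_-R=\kappa(S^2-R^2)-F+H,\qquad \partial_+S=\kappa(R^2-S^2)-F+H. \tag{3.4}
$$
It follows that
$$
\begin{aligned}
(R^2)_t-(cR^2)_x&=\sigma_R:=2\kappa RS(S-R)+2R(H-F),\\
(S^2)_t+(cS^2)_x&=\sigma_S:=2\kappa RS(R-S)+2S(H-F).
\end{aligned}\tag{3.5}
$$
With $J=c(S^2-R^2)$ and $D=-2(R+S)H\ge0$, we obtain the two energy balances
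$$
E_t+J_x=-D-2(R+S)F, \tag{3.6}
$$
$$
\big(E+2u^2+4e(v)\big)_t+\big(J+4u(p+W)\big)_x=-D. \tag{3.7}
$$

Next, let $c_1\le c\le c_2$ on $\mathcal K$, and let $G_i=\frac12\sqrt{c_i}\,e^{-|x|/\sqrt{c_i}}$ be the Green function of $c_i^{-1}-\partial_x^2$. The maximum principle gives $W\ge0$. Therefore
$$
W/c_2-W_{xx}\le g(\kappa E+H)\le W/c_1-W_{xx}.
$$
In particular, $W$ is the convolution of $G_1$ with a nonnegative function. We conclude that
$$
\bar E\lesssim G_1*E\lesssim W\lesssim G_2*E,\qquad |W_x|\lesssim W. \tag{3.8}
$$

Finally, we introduce a local potential for the energy:
$$
Z=\Gamma*E,\qquad \Gamma(x)=\tfrac12(\operatorname{sgn}x-x)\mathbf 1_{|x|<1}.
$$
Then $|Z|\le\bar E$ and $Z_x=E-\bar E$. By (3.6),
$$
\partial_-Z=-2cS^2+\varrho_-,\qquad \partial_+Z=2cR^2+\varrho_+,\qquad
|\varrho_\pm|\le C\bar E+\bar D+2\,\overline{|R+S|F}. \tag{3.9}
$$

### 3.2. A one-sided bound

**Lemma 3.1.** *Suppose that $\bar E\le\Omega$ on $[0,T]$. Then $R,S\le C_\Omega$. Moreover, for $n\ge n_\Omega$,*
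$$
R,S\ge-3n,\qquad (|R|+|S|)H\le D,\qquad 2nH\le D. \tag{3.10}
$$

*Proof.* By (3.8), $F\le C_\Omega$. Testing (3.6) with a cutoff shows that the integral of $D$ over any unit square is at most $C_\Omega$. Integrating (3.9) along a characteristic $\dot x=-c$ then gives $\int S^2dt\le C_\Omega$ on every time interval of length at most one.

Where $R\ge0$ we have $H\le2\kappa S^2$, and so $\partial_-R\le3\kappa S^2-\kappa R^2$. Thus $\max(R,0)$ increases by at most $C_\Omega$ on such an interval. It decreases over a unit interval if $R$ stays above a sufficiently large constant there. Induction on unit intervals gives $R\le C_\Omega$, and the argument for $S$ is the same.

Let $n\ge2C_\Omega$. On the support of $H$ we have $R+S\le-n$, hence
$$
|R|+|S|\le|R+S|+2C_\Omega\le2|R+S|.
$$
This proves the last two inequalities in (3.10).

At a point where $R=-3n$ we have $-(R+S)\ge5n/2$. Therefore $\partial_-R\ge(\frac{25}2-9)\kappa n^2-F$, which is positive for large $n$. So $R$ cannot cross the level $-3n$, and neither can $S$. ∎

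### 3.3. Large slopes are paid for by dissipation

Let $I$ be a time interval. In the next lemma, either $\chi\equiv1$ and $\mathcal O=\mathbb R/L\mathbb Z$, or $\chi:\mathbb R\to[0,1]$ is Lipschitz with compact support and $\mathcal O$ is the set of points at distance at most one from that support.

**Lemma 3.2.** *Assume that, for some $B\ge1$, the following hold on $I\times\mathcal O$:*
$$
\bar E\le BF\le B^2,\qquad F(t,x')\le BF(t,x)\ \text{ if }|x-x'|\le1,\qquad (1+|R|+|S|)H\le2D. \tag{3.11}
$$
*Then, for every $\delta>0$,*
$$
\iint_{I\times\mathcal O}\chi\,E^{5/4}\mathbf 1_{E>\delta}\le C_{B,\delta}\,\mathcal N,\qquad
\mathcal N:=\big(1+|I|\,\|\chi'\|_\infty\big)|\mathcal O|+\iint_{I\times\mathcal O}D .
$$

*Proof.* Constants may depend on $B$. On the support of $\chi$, (3.9) and (3.11) give
$$
|Z|\le BF\le B^2,\qquad |\varrho_\pm|\le CF+\bar D .
$$
For $\lambda>0$, define the corrected slopes
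$$
X=R+\lambda Z,\qquad Y=S-\lambda Z .
$$
They satisfy
$$
\begin{aligned}
\partial_-X&\le\kappa(S^2-R^2)-2c\lambda S^2-(1-C\lambda)F+H+\lambda\bar D,\\
\partial_+Y&\le\kappa(R^2-S^2)-2c\lambda R^2-(1-C\lambda)F+H+\lambda\bar D.
\end{aligned}\tag{3.12}
$$
We shall also use two integral bounds. By (3.3) and the bound on $\bar E$,
$$
\Big|\iint\chi g\,\mathcal L_\mp\phi\Big|\lesssim\mathcal N\qquad\text{whenever }|\phi|\lesssim1+E. \tag{3.13}
$$
By (3.11) and the symmetry of the averaging operator,
$$
\iint\chi\,(1+\sqrt E)(H+\bar D)\lesssim\mathcal N. \tag{3.14}
$$

**Step 1. Very large slopes.** Take $\lambda=\max_{\mathcal K}\kappa/(2c)$. Then
$$
\partial_-X\le-\kappa R^2+C+H+C\bar D,\qquad |X-R|\le C .
$$
For $k\ge1$, let
$$
\Psi(z)=\operatorname{sgn}(z)\big(z^2-\sqrt k\,|z|^{3/2}\big)\mathbf 1_{|z|>k}.
$$
This function is locally Lipschitz. For $|z|>k$ it satisfies
$$
0\le\Psi'\le2|z|,\qquad 2z\Psi-z^2\Psi'=-\tfrac12\sqrt k\,|z|^{5/2}.
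$$
Consequently,
$$
\mathcal L_-\Psi(X)\le\Big(-\tfrac12\kappa\sqrt k\,|X|^{5/2}+CX^2+C|X|(H+\bar D)\Big)\mathbf 1_{|X|>k}.
$$
Fix $k$ so large that the second term is absorbed by half of the first. The same inequality holds for $\mathcal L_+\Psi(Y)$. By (3.13) and (3.14), there is a constant $k_1\ge1$ such that
$$
\iint\chi\,E^{5/4}\mathbf 1_{E>k_1^2}\lesssim\mathcal N. \tag{3.15}
$$

**Step 2. Moderate slopes.** We now take $\lambda$ small, with $\lambda B^2\le\min(1,\sqrt\delta/5)$. For an exponent $m\ge1$ to be chosen, let $\Phi$ be the odd function with $\Phi'(z)=\min(|z|,k_1+1)^m$. Set
$$
Q=\mathcal L_-\Phi(X)+\mathcal L_+\Phi(Y),\qquad N=\max(|X|,|Y|).
$$

Where $E>k_1^2$, we simply have $Q\le C_m(E+H+\bar D)$.

Where $E\le k_1^2$, we have $N\le k_1+1$, and so $\Phi(X)=X|X|^m/(m+1)$. Since $|Z|\le BF$, the quantities $R^2-X^2$, $RX-X^2$ and $S^2-Y^2$ are all $O(\lambda F)$, uniformly in $m$. By (3.12),
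$$
\mathcal L_-\Phi(X)\le|X|^m\Big[\kappa(Y^2-X^2)-2c\lambda Y^2+\frac{2\kappa X^2}{m+1}-(1-C\lambda)F+H+\bar D\Big],
$$
with $C$ independent of $\lambda$ and $m$. Fix $\lambda$ so that also $C\lambda\le1$. Adding the corresponding inequality for $Y$, we get
$$
Q\le-\kappa(X^2-Y^2)\big(|X|^m-|Y|^m\big)-2c\lambda\big(|X|^mY^2+|Y|^mX^2\big)+\frac{4\kappa N^{m+2}}{m+1}+C_m(H+\bar D).
$$
The first two terms are nonpositive. If $\min(|X|,|Y|)\le N/2$, the first is at most $-\frac38\kappa N^{m+2}$. Otherwise, the second is at most $-\frac12c\lambda N^{m+2}$. We can therefore fix $m$ so large that
$$
Q\le-c_0N^{m+2}+C(H+\bar D)\qquad\text{on }\{E\le k_1^2\},
$$
with $c_0>0$.

Integrating and using (3.13)–(3.15) gives $\iint\chi N^{m+2}\mathbf 1_{E\le k_1^2}\lesssim_\delta\mathcal N$. Finally, $E>\delta$ implies $N\ge\sqrt{\delta/2}-\lambda B^2\ge\sqrt\delta/2$. Together with (3.15), this proves the lemma. ∎

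The proof used only (3.2)–(3.4), (3.6), and the bounds on $c$ and $\kappa$. It did not use the elliptic equation. The lemma therefore remains valid after the dilation
$$
(t,x)\mapsto(t,x)/h,\qquad (R,S)\mapsto h(R,S),\qquad (F,H)\mapsto h^2(F,H),\qquad D\mapsto h^3D. \tag{3.16}
$$

### 3.4. Uniform bound on the nonlocal pressure

**Proposition 3.3.** *There are constants $C$ and $n_0$, independent of $L$ and $T$, such that for $n\ge n_0$ we have $\bar E+W\le C$ and $R,S\le C$, and (3.10) holds.*

*Proof.* Let $\varphi(x)=1/\cosh x$ and
$$
M(t,y)=\int_{\mathbb R}\varphi(x-y)E(t,x)\,dx .
$$
Initially $M\le C$. Suppose that $\max_yM$ first reaches a large value $\Omega$ at time $t_0$, say at $y=0$. Put $h=\Omega^{-1/2}$. We take $n\ge1/h$, and large enough for Lemma 3.1 to apply on $[0,t_0]$. All constants below are independent of $\Omega$. On $[0,t_0]$ we have $\bar E+W\lesssim\Omega$.

**Step 1. The energy stays large for a fixed time.** Testing (3.7) with $\varphi$ gives, for $t\le t_0$,
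$$
\Omega+\int_t^{t_0}\!\!\int_{\mathbb R}\varphi D\le M(t,0)+C_1+C_1\Omega\,(t_0-t),
$$
with $C_1\ge1$. Let $\tau=1/(8C_1)$. For large $\Omega$, the choice $t=0$ shows that $t_0\ge2\tau$. On $I=[t_0-\tau,t_0]$ we then have $M(t,0)\ge\Omega/2$, and $\int_I\int_{\mathbb R}\varphi D\le\Omega$.

Since $\bar E\lesssim\Omega$, there is a constant $\Lambda\ge1$ such that
$$
\int_{-\Lambda}^\Lambda E(t,x)\,dx\ge\frac\Omega4\quad(t\in I),\qquad \int_I\int_{-3\Lambda}^{3\Lambda}D\lesssim\Omega. \tag{3.17}
$$
By (3.8), $\Omega\lesssim F\lesssim\Omega$ on $I\times[-3\Lambda,3\Lambda]$.

**Step 2. The energy does not concentrate at scale $h$.** By (3.1),
$$
g\kappa E\le W/c+v_{tt}+p(v)_{xx}.
$$
Fix $t_1\in I$ and $y\in\mathbb R$. Test this inequality with $\zeta((t-t_1)/h)\,\varphi_h(x)$, where $\varphi_h=\varphi((x-y)/h)$ and $0\le\zeta\in C_c^\infty(-1,0)$ is fixed and nonzero. Since $v$ is bounded, the right-hand side contributes at most $C(\Omega h^2+1)\lesssim1$. Hence $\int\varphi_hE\,dx\lesssim1/h$ at some time in $(t_1-h,t_1)$.

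On the other hand, (3.6) gives
$$
\frac d{dt}\int\varphi_hE\lesssim\frac1h\int\varphi_hE+h\int\varphi_hF^2\lesssim\frac1h\int\varphi_hE+\frac1{h^2}.
$$
By Gronwall's inequality,
$$
\int_{y-h}^{y+h}E(t_1,x)\,dx\lesssim\frac1h. \tag{3.18}
$$

**Step 3. Contradiction.** Perform the dilation (3.16). By Step 1, (3.18) and (3.10), the hypotheses (3.11) hold on the image of $I\times[-3\Lambda,3\Lambda]$, with $B$ independent of $\Omega$.

Choose $\chi$ equal to one on $[-\Lambda/h,\Lambda/h]$ and supported in $[-2\Lambda/h,2\Lambda/h]$, with $|\chi'|\le h/\Lambda$. By (3.17),
$$
\mathcal N\lesssim 1/h+h\Omega\lesssim1/h .
$$
The image of $I\times[-\Lambda,\Lambda]$ has area $2\Lambda\tau/h^2$. By (3.17), the integral of the dilated $E$ over it is at least $\tau/(4h^2)$. With $\delta=1/(16\Lambda)$, Lemma 3.2 gives
$$
\frac\tau{8h^2}\le\iint\chi E\,\mathbf 1_{E>\delta}\lesssim\frac1h .
$$
This is impossible if $\Omega$ is a sufficiently large constant. Thus $M<\Omega$ on $[0,T]$. The remaining assertions follow from (3.8) and Lemma 3.1. ∎

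## 4. Decay estimates and convergence

From now on, $n\ge n_0$. Integrating (3.7) over a period gives $\iint D\lesssim L$. By Proposition 3.3 and (3.8), Lemma 3.2 applies with $\chi\equiv1$. Therefore
$$
\iint(D+H)\lesssim L,\qquad \iint E^{5/4}\mathbf 1_{E>\delta}\le C_\delta L. \tag{4.1}
$$

### 4.1. The decay estimate

**Proposition 4.1.** *We have $\displaystyle\iint(W^2+WE)\lesssim L$, uniformly in $T$.*

*Proof.* Set
$$
\mathcal I=\iint\frac{W^2}{\kappa c^{3/2}},\qquad \mathcal J=\iint g\kappa R^2S^2 .
$$
Call a quantity *negligible* if, for every $\varepsilon>0$, its absolute value is at most $\varepsilon(\mathcal I+\mathcal J)+C_\varepsilon L$. We shall show that, up to negligible terms, $\mathcal I\le2\mathcal J$ and $\mathcal J\le\frac38\mathcal I$.

**Step 1. Higher-order terms.** By (3.8), the values of $W$ at nearby points are comparable, and $\bar E\lesssim W$. Hence
$$
\int EW^b\,dx\lesssim_b\int W^{b+1}dx\quad(b\ge0),\qquad \int\sqrt E\,W^2dx\lesssim\int W^{5/2}dx. \tag{4.2}
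$$
Also, $W\le C\delta+CG_2*(E\mathbf 1_{E>\delta})$. So (4.1) gives $\iint W\mathbf 1_{W>2C\delta}\le C_\delta L$ for every $\delta>0$. Since $W$ is bounded, $\iint W^{5/2}$ is negligible, and so is $\iint W^3$.

**Step 2. A cubic functional.** Let $\Phi$ be odd with $\Phi'(z)=\min(z^2,1)$. For $|z|\le1$ we have $2z\Phi-z^2\Phi'=-z^4/3\le0$. By (3.4),
$$
\mathcal L_-\Phi(R)+\mathcal L_+\Phi(S)\le2\kappa R^2S^2-EF+CE\mathbf 1_{E>1}+2H .
$$
Multiply by $g$ and integrate. By (3.3) and (4.1),
$$
\iint gEF\le2\mathcal J+CL .
$$
With $b=1/(\kappa\sqrt c)$, the elliptic equation gives $gEF=bW(W/c-W_{xx}-gH)$. Therefore
$$
\iint gEF=\mathcal I+\iint bW_x^2+\iint b_xWW_x-\iint bgWH .
$$
Since $|b_xWW_x|\lesssim\sqrt E\,W^2$, the last two integrals are negligible. Thus
$$
\mathcal I\le2\mathcal J+\text{negligible terms}. \tag{4.3}
$$

**Step 3. Interaction of the two families.** Let $\Lambda\ge1$ be a constant to be chosen, and let $\omega=\frac1{2\Lambda}\mathbf 1_{[-\Lambda,\Lambda]}$. In this step and the next, $O(\cdot)$ and the constants $C_\varepsilon$ may depend on $\Lambda$. By (3.8) and the Cauchy–Schwarz inequality,
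$$
\int_{x-2\Lambda}^{x+2\Lambda}E=O(W(x)),\qquad v(x')-v(x)=O\big(W(x)^{1/2}\big)\quad\text{for }|x-x'|\le2\Lambda. \tag{4.4}
$$

Let $\Gamma_\Lambda$ be the odd, compactly supported function with $\Gamma_\Lambda'=\delta_0-\omega*\omega$, and put $V=\Gamma_\Lambda*S^2$. Then $V=O(W)$. By (3.5) and (4.4),
$$
\partial_-V=-2c\,(S^2-\omega*\omega*S^2)+\Gamma_\Lambda*\sigma_S+O(W^{3/2}).
$$
With $\gamma(v)=g\kappa/(2c)$, we have
$$
(\gamma R^2V)_t-(c\gamma R^2V)_x=\gamma R^2\,\partial_-V+\big(\gamma\sigma_R+g\gamma'SR^2\big)V .
$$
Integrate this identity, and use $|\Gamma_\Lambda|*R^2=O(W)$. We obtain
$$
\mathcal J-\iint g\kappa R^2\,(\omega*\omega*S^2)=O\Big(L+\iint W\big(|\sigma_R|+|\sigma_S|+|S|R^2\big)+\iint EW^{3/2}\Big).
$$
By (3.5) and (3.10),
$$
|\sigma_R|+|\sigma_S|+|S|R^2\lesssim|RS|\sqrt E+W\sqrt E+D .
$$
Furthermore, $W|RS|\sqrt E\le\varepsilon R^2S^2+C_\varepsilon EW^2$. By Step 1, the right-hand side above is negligible.

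**Step 4. Conclusion.** Put $\mu=\sqrt{g\kappa}$. By (4.4), moving one factor $\mu$ inside the convolution costs $O(\iint EW^{3/2})$. Up to negligible terms, we thus have
$$
\mathcal J=\iint\big(\omega*(\mu R^2)\big)\big(\omega*(\mu S^2)\big)\le\frac14\|\omega*(\mu E)\|_{L^2}^2 .
$$
The elliptic equation gives
$$
0\le\mu E\le\frac W{c\mu}-\Big(\frac{W_x}\mu\Big)_x+\Big(\frac1\mu\Big)_xW_x .
$$
We convolve with $\omega$ and estimate the three terms:

- The first has $L^2$ norm at most $\|W/(c\mu)\|_{L^2}=\mathcal I^{1/2}$.
- The second has $L^2$ norm at most $C\mathcal I^{1/2}/\Lambda$, with $C$ independent of $\Lambda$. Indeed, $\omega'$ has total mass $1/\Lambda$ and $|W_x|\lesssim W$.
- The third is $O(W^{3/2})$, by (4.4).

Fix $\Lambda$ with $(1+C/\Lambda)^2\le3/2$. Then $\mathcal J\le\frac38\mathcal I$ up to negligible terms. Together with (4.3), this gives $\mathcal I+\mathcal J\lesssim L$. The bound on $\iint WE$ follows from (4.2). ∎

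### 4.2. Corrected entropies

A smooth entropy pair for (E) satisfies $q_u=-\eta_v$ and $q_v=-c^2\eta_u$. In particular, $\eta_{vv}=c^2\eta_{uu}$. Define
$$
\alpha=\eta_{uu}+\eta_{uv}/c,\qquad \beta=\eta_{uu}-\eta_{uv}/c .
$$

**Lemma 4.2.** *Smooth solutions of (3.1) satisfy*
$$
\begin{aligned}
&\partial_t\Big(\eta+\tfrac14(\alpha R^2+\beta S^2)\Big)+\partial_x\Big(q+\eta_uW+\tfrac c4(\beta S^2-\alpha R^2)\Big)\\
&\qquad=\tfrac12(\alpha R+\beta S)H-\tfrac14\big(\alpha_uR^2+\beta_uS^2\big)W_x .
\end{aligned}\tag{4.5}
$$
*The right-hand side has $L^1$ norm at most $C_\eta L$.*

*Proof.* First,
$$
\eta_t+(q+\eta_uW)_x=W(\eta_u)_x=\tfrac12F(\alpha R+\beta S). \tag{4.6}
$$
Next, $\partial_-u=-cgS-W_x$ and $\partial_+u=cgR-W_x$. The entropy equation gives
$$
\alpha_v-c\alpha_u=-(\beta_v+c\beta_u)=-\frac{c'}{2c}(\alpha-\beta).
$$
By (3.2), it follows that
$$
\partial_-\alpha=2\kappa(\alpha-\beta)S-\alpha_uW_x,\qquad \partial_+\beta=-2\kappa(\alpha-\beta)R-\beta_uW_x .
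$$
Combining this with (3.5), we find
$$
\begin{aligned}
(\alpha R^2+\beta S^2)_t+\big(c(\beta S^2-\alpha R^2)\big)_x&=\alpha\sigma_R+\beta\sigma_S+R^2\partial_-\alpha+S^2\partial_+\beta\\
&=2(\alpha R+\beta S)(H-F)-(\alpha_uR^2+\beta_uS^2)W_x,
\end{aligned}
$$
because the terms $\pm2\kappa(\alpha-\beta)RS(S-R)$ cancel. Adding one quarter of this identity to (4.6) gives (4.5).

By (3.8) and (3.10), the right-hand side of (4.5) is bounded by $C_\eta(D+WE)$. We conclude with (4.1) and Proposition 4.1. ∎

### 4.3. Proof of the main theorem

We use the following theorem of DiPerna [5]; see also [4, Chapter XVII].

> Let $p$ be smooth on $\mathbb R$, with $p'<0<p''$. Let $U_j$ be bounded in $L^\infty$. Suppose that $\partial_t\eta(U_j)+\partial_xq(U_j)$ is precompact in $H^{-1}_{\rm loc}$ for every smooth entropy pair of (E). Then a subsequence of $U_j$ converges almost everywhere.

To apply it, we modify $p$ outside a compact interval containing a neighborhood of the range of $v$. We can arrange that $p$ is defined on $\mathbb R$, with $p'<0<p''$, and that $c$ lies between positive constants. This changes none of our solutions.

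**Step 1. The estimates.** For large $n$, the approximations of $U^\ell$ take values in a fixed compact neighborhood of $\mathcal K$. We return to the original variables, regarding $E$ and $W=\ell^2P$ as functions of them. Areas are multiplied by $\ell^2$. Propositions 3.3 and 4.1, together with (4.1), give
$$
0\le W\le C,\qquad \iint W^2\le C\ell,\qquad \iint E^{5/4}\le\delta^{5/4}T+C_\delta\ell. \tag{4.7}
$$
By Step 2 of Appendix A, $W$ converges weakly to $\ell^2P^\ell$ as $n\to\infty$. This proves (2.2).

**Step 2. Compactness.** For each $\ell$, choose an approximation $\widetilde U^\ell$ with $n\ge n_0$, in such a way that $\|\widetilde U^\ell-U^\ell\|_{L^\infty}\to0$. By (4.7), the associated functions $W$ and $E$ tend to zero in $L^{5/4}$.

In the original variables, the $L^1$ norm of the right-hand side of (4.5) is multiplied by $\ell$. It is therefore at most $C_\eta$. Hence
$$
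\partial_t\eta(\widetilde U^\ell)+\partial_xq(\widetilde U^\ell)
$$
is the sum of a sequence bounded in $L^1$ and a sequence tending to zero in $W^{-1,5/4}$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma [4, Chapter XVII], it is precompact in $H^{-1}_{\rm loc}$.

DiPerna's theorem now shows that $\widetilde U^\ell$, and thus $U^\ell$, is precompact in $L^r$ for all $r<\infty$.

**Step 3. Identification of the limit.** Let $U$ be a limit. Since $W\to0$ in $L^2$, it is a weak solution of (E) with datum $U_0$.

In (3.7), the terms $E$, $J$ and $uW$ tend to zero in $L^1$. By (2.1), so does the initial value of $E$. Since $D\ge0$, the energy inequality holds in the limit, including the initial datum. Finally, the decomposition in Step 2 shows that every smooth entropy production is a finite measure. ∎

## Appendix A. Construction of dissipative solutions

We prove Theorem 2.2 in the variables of Section 3. Here constants may depend on $\ell$ and on the datum.

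**Step 1. Construction.** The map $U\mapsto W_x$ defined by (3.1) is of order zero. Thus (3.1) is a symmetrizable hyperbolic system with a lower-order nonlocal source. The standard iteration, carried out in [11, 16] for $\theta=0$, is unaffected by the smooth first-order term $H$. It gives a unique smooth solution $U^n$, which persists as long as it stays in a compact subset of $(0,\infty)\times\mathbb R$ and $U^n_x$ stays bounded.

Let $\mathcal K_j=[1/j,j]\times[-j,j]$, with $j$ large enough for the datum to lie in its interior. By Proposition 3.3, for $n\ge n_j$ the solution exists up to the first time $T_{j,n}\le\infty$ at which it meets $\partial\mathcal K_j$. Up to that time, it is bounded in $L^\infty_tH^1\cap\mathrm{Lip}_tL^2$, uniformly in $n$. It is therefore equicontinuous.

By a diagonal extraction, $T_{j,n}\to T_j>0$ for every $j$, and $U^n$ converges uniformly on $[0,T]$ for every $T<T^*:=\lim_jT_j$. If $T^*<\infty$, equicontinuity shows that $T_j<T_{j+1}$ and that the limit meets $\partial\mathcal K_j$ at time $T_j$. The energy bounds $u$ as long as $v+1/v$ is bounded. This proves part 2.

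**Step 2. Strong convergence of the slopes.** Let $U^n\to U$ uniformly on $[0,T]$. By Proposition 3.3, (3.8), (3.10) and (4.1):

- $R^n$ and $S^n$ are bounded above, and bounded in $L^\infty_tL^2\cap L^{5/2}_{t,x}$;
- $W^n$ is bounded in $L^\infty_tW^{1,\infty}$;
- $H^n\to0$ in $L^1$.

Pass to a subsequence. Denote weak limits of functions of $(R^n,S^n)$ by $\langle\cdot\rangle$, and let $W,F$ be the weak limits of $W^n,F^n$.

If $\phi$ and $\psi$ are bounded and Lipschitz, the vector fields $\phi(R^n)(1,-c^n)$ and $\psi(S^n)(1,c^n)$ have divergences bounded in $L^1$. Murat's lemma and the div–curl lemma give $\langle\phi(R)\psi(S)\rangle=\langle\phi(R)\rangle\langle\psi(S)\rangle$. By equi-integrability, this also holds for $\psi(S)=S^2$. Similarly, since $W^n_x$ is bounded, $F^n\phi(R^n)\rightharpoonup F\langle\phi(R)\rangle$.

For large $k$, let $\Phi_k(z)=z^2-(z+k)_-^2$. This function is convex and satisfies $2z\Phi_k-z^2\Phi_k'\le0$. Set
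$$
r=\langle R\rangle,\qquad d=\langle R^2\rangle-r^2,\qquad w_k=\langle\Phi_k(R)\rangle,\qquad f=\kappa\langle S^2\rangle-F .
$$
We pass to the limit in the conservative form (3.3), where now $\mathcal L_-=\partial_-+2\kappa r$. This gives
$$
\partial_-r=f+\kappa(d-r^2),\qquad \mathcal L_-w_k\le2f\big(r+\langle(R+k)_-\rangle\big).
$$
Both left-hand sides are in $L^1$. Moreover, $r,w_k\in L^\infty_tL^2$ and $c\in L^\infty_tH^1$. The DiPerna–Lions chain rule [18] therefore applies to functions of $(r,w_k)$ with bounded gradient, including at the initial time.

For $0<\varepsilon<1$, let $\psi(z)=\sqrt{(z+\varepsilon)/(z+1)}$. For $z\ge0$ we have $0\le2z\psi'\le\psi\le1$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2j]$ and to $1$ on $[-j,\infty)$, with $\zeta'\le2/j$.

For $k\ge2j$, Jensen's inequality shows that $d_k:=w_k-r^2$ lies in $[0,d]$ wherever $r\ge-2j$. The chain rule gives
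$$
\begin{aligned}
\mathcal L_-\big(\zeta(r)\psi(d_k)\big)\le{}&2\kappa r\zeta(r)\big[\psi(d_k)-(d_k+d)\psi'(d_k)\big]\\
&+2\zeta(r)|f|\,\psi'(d_k)\langle(R+k)_-\rangle+\frac2j\big(|f|+\kappa d\big).
\end{aligned}
$$
Where $\zeta(r)\neq0$, both $r$ and $\langle R_-\rangle$ are bounded. We may thus let $k\to\infty$ by dominated convergence. We then use $r\le C$ and $0\le\psi-2d\psi'\le\psi$, and let $j\to\infty$. The result is
$$
\mathcal L_-\psi(d)\le C\psi(d),\qquad \psi(d)|_{t=0}=\sqrt\varepsilon .
$$
By (3.3) and Gronwall's inequality, $\int\psi(d)\,dx\le C\sqrt\varepsilon$ on $[0,T]$. Letting $\varepsilon\to0$ gives $d=0$.

The same argument applies to $S$. Hence $R^n$ and $S^n$ converge strongly in $L^2$, and we can pass to the limit in (3.1) and (3.7). This proves part 1.

**Step 3. Global existence and relaxation.** The mean $U_*=(v_*,u_*)$ of $U^n$ is conserved. By (3.7), the nonnegative quantity
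$$
\mathcal E(t)=\int\Big(E+2(u-u_*)^2+4\big[e(v)-e(v_*)+p(v_*)(v-v_*)\big]\Big)dx
$$
is nonincreasing. Let $\Xi'(v)=\sqrt{vc^3}$. Then
$$
\int|\partial_x\Xi(v)|\,dx\le\Big(\int v\,dx\Big)^{1/2}\Big(\int c^3v_x^2\,dx\Big)^{1/2}\le C .
$$
At each time, $v$ takes the value $v_*$ somewhere. Under the hypothesis of part 3, $\Xi$ maps $(0,\infty)$ onto $\mathbb R$. It follows that $v$, and then $u$, remains in a compact set independent of $t$ and $n$. Thus $T^*=\infty$.

On this compact set, $\mathcal E$ is comparable to $\|U^n-U_*\|_{H^1}^2$. Poincaré's inequality and (3.8) give $\mathcal E\lesssim\int E\,dx\lesssim\|W\|_{L^2_x}$. By Proposition 4.1,
$$
t\,\mathcal E(t)^2\le\int_0^t\mathcal E(s)^2ds\le C .
$$
Part 3 follows by weak lower semicontinuity. ∎
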